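\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Min}{\ensuremath{\mathsf{Min}}}
\newcommand{\Max}{\ensuremath{\mathsf{Max}}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Rbar}{\overline{\mathbb R}}
\DeclareMathOperator{\opt}{opt}

\title{Solving One-Clock Weighted Timed Games by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A theorem of Monmege, Parreaux and Reynier says that the value function of a
  one-clock weighted timed game with arbitrary weights is computable in
  exponential time, for weights written in unary. We give a short and
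  self-contained proof. Resets are removed one location at a time, by a binary
  search for the value of that location at clock value $0$. The algorithm
  solves a game with $n$ locations and binary size $S$ in time $S^{O(n^2)}$.
  It thus remains exponential for weights written in binary.
\end{abstract}

\maketitle

\section{Introduction}

A controller for a real-time system can be sought as a winning strategy in a
game played on a timed automaton~\cite{AD94}. When the controller should also
be cheap, one uses \emph{weighted timed games} (WTGs)~\cite{ABM04,BCFL04},
where both waiting and taking transitions have a price. Player \Min{} wants to
reach a target at the lowest total price, player \Max{} opposes this, and the
best price that \Min{} can secure is the \emph{value} of the game.

Comparing the value with a threshold is undecidable~\cite{BJM15}, already with
two clocks~\cite{GOV25}. With one clock and non-negative weights, the problem
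is $\mathsf{PSPACE}$-hard~\cite{FIS20}, and the value is
computable~\cite{BLMR06}, in fact in exponential time~\cite{Rut11,HIM13}. These
algorithms bound the number of useful resets, and then solve a sequence of
reset-free games. Brihaye, Geeraerts, Haddad, Lefaucheux and
Monmege~\cite{BGHLM22} solved reset-free games with arbitrary weights, as well
as some classes of games with resets. In general, however, negative weights
make unboundedly many resets useful (see Example~\ref{ex:cut}).

The general one-clock case is the subject of the main theorem of Monmege,
Parreaux and Reynier~\cite{MPR25}: the value function is computable in time
exponential in the number of locations and the largest weight. Their argument
closes the guards, analyses the strategies of both players along cycles, and
unfolds the game into a tree that is solved by~\cite{BGHLM22}. We prove their
theorem, with a better time bound, without any of these steps. Our proof uses
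none of their lemmas, and so is not affected by a problem with the unfolding
that we describe in Remark~\ref{rem:unfolding}. It rests on two observations,
both proved in Section~\ref{sec:cut}.
\begin{itemize}
\item All resets entering a location $\ell$ lead to the same configuration
  $(\ell,0)$, so they depend on a single unknown number, its value $z^*$. Let
  these resets end the game with final weight $z$ instead. Unless
  $z^*=+\infty$, we have $z\le z^*$ exactly when $(\ell,0)$ has value at least
  $z$ in the new game.
\item A bound on the arithmetic complexity of values in the new games yields
  one for the original game. Bisection therefore finds $z^*$ exactly.
\end{itemize}
Section~\ref{sec:main} applies this recursively until no reset is left. As we
need to control the numbers that appear in reset-free games, we also solve
those from scratch, in Section~\ref{sec:sweep}.

Nested bisection is not new. Auger, Coucheney and Strozecki~\cite{ACS14} use
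it, with rational reconstruction, to eliminate a feedback vertex set from a
simple stochastic game, and Dang, Qi and Ye~\cite{DQY20} use it to find Tarski
fixpoints. Trading resets for final weights is standard for one-clock
games~\cite{BLMR06,BGHLM22}. Section~\ref{sec:sweep} adapts to arbitrary
weights the sweep of Hansen, Ibsen-Jensen and Miltersen~\cite{HIM13}, to whom
the tie-breaking by path length and the potential of Lemma~\ref{lem:count} are
also due.

\section{Weighted timed games}

\subsection{Definitions}

Let $\Rbar=\mathbb R\cup\{\pm\infty\}$. A \emph{reachability game} is a
possibly infinite graph with real weights on its edges. Each vertex is either a
\emph{target}, with a final weight in $\Rbar$ and no outgoing edge, or belongs
to \Min{} or \Max{} and has an outgoing edge. The owner of the current vertex
picks the next edge, and strategies may depend on the whole past. A play that
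reaches a target has as \emph{payoff} the sum of its edge weights and of the
final weight. An infinite play has payoff $+\infty$. The \emph{value} $\Val(u)$
of a vertex $u$ is the infimum, over the strategies of \Min, of the supremum of
the payoffs of the plays from $u$ that conform to the strategy.

We call a function $[0,M]\to\Rbar$ \emph{piecewise affine} if $[0,M]$ splits
into finitely many intervals with rational endpoints (possibly points), on each
of which the function is affine with rational coefficients or constantly
$+\infty$ or $-\infty$.

\begin{defi}
  A (one-clock) \emph{WTG} $\G$ with clock bound $M\in\mathbb N$ consists of
  \begin{itemize}
  \item a finite set $Q=Q_{\Min}\uplus Q_{\Max}\uplus Q_t$ of locations, where
    $Q_t$ is the set of targets, and a set of \emph{urgent} locations outside
    $Q_t$;
  \item a \emph{rate} $r_q\in\mathbb Z$ for each $q\notin Q_t$, and a piecewise
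    affine final weight function for each $q\in Q_t$;
  \item finitely many transitions, each with a source outside $Q_t$, a
    destination, a weight in $\mathbb Z$, a \emph{guard} (an interval in
    $[0,M]$ with integer endpoints, each open or closed), and possibly a
    \emph{reset}.
  \end{itemize}
\end{defi}

A WTG describes a reachability game on the set $Q\times[0,M]$ of
\emph{configurations}. From $(q,\nu)$, a transition from $q$ to $q'$ of weight
$w$ can be \emph{fired} at any time $\nu'\ge\nu$ in its guard, with $\nu'=\nu$
if $q$ is urgent. This is an edge of weight $w+r_q(\nu'-\nu)$, leading to
$(q',0)$ if the transition has a reset and to $(q',\nu')$ otherwise. As
in~\cite{MPR25}, the clock is thus bounded, and we assume that only targets are
deadlocks. We write $\Val_\G(q,\nu)$ for the value. The \emph{size} of $\G$ is
the length of its description, with all numbers in binary.

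Mark in $[0,M]$ the points $0$ and $M$, the endpoints of the guards, and the
endpoints of the pieces of the final weight functions. The \emph{regions} are
the marked points and the open intervals between consecutive marked points.

\subsection{The value as a greatest fixpoint}

Let $\opt_u$ stand for $\inf$ if $u$ belongs to \Min, and for $\sup$ if $u$
belongs to \Max. For a map $X$ from vertices to $\Rbar$, let $\F(X)(u)$ be the
final weight of $u$ if $u$ is a target, and otherwise
\[
  \F(X)(u)=\opt_u\{\,w+X(u')\mid u\xrightarrow{w}u'\,\}.
\]
The operator $\F$ is monotone. We call $X$ a \emph{post-fixpoint} if
$X\le\F(X)$. For one-clock WTGs, the next lemma is obtained in
\cite[Section~8]{MPR25} from the uniform convergence of value iteration. It has
a direct proof.

\begin{lem}\label{lem:gfp}
  In every reachability game, $\Val=\F(\Val)$, and $X\le\Val$ for every
  post-fixpoint $X$.
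\end{lem}
\begin{proof}
  Let $X\le\F(X)$, and let $y<X(u)$ be real. Starting from $u$, consider the
  invariant ``the weight accumulated so far, plus $X$ at the current vertex,
  exceeds $y$''. Every edge preserves it at a vertex of \Min, and some edge
  preserves it at a vertex of \Max. So \Max{} can maintain it, and the payoff
  then exceeds $y$, whether or not a target is reached. Hence $X\le\Val$.

  Now let $y>\F(\Val)(u)$ be real, with $u$ not a target. Then \Min{} can make
  sure that the first edge $u\xrightarrow{w}u'$ satisfies $w+\Val(u')<y$, and
  continue with a strategy securing less than $y-w$ from $u'$. Hence
  $\Val\le\F(\Val)$. By monotonicity $\F(\Val)$ is a post-fixpoint too, so
  $\F(\Val)\le\Val$.
\end{proof}

With $X=\Val$, the first paragraph also shows that the game is determined.

\subsection{Reset-free games}

The \emph{slopes} of a WTG are its rates and the slopes of the affine pieces of
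its final weight functions. Its \emph{constants} are the weights of its
transitions, the endpoints of its regions, and the constant terms of these
affine pieces. The \emph{height} of a real number $y$ over a finite set
$C\subseteq\mathbb Q$ is the least value of $|d|+\sum_\gamma|a_\gamma|$ over
all relations
\[
  d\,y=\sum_{\gamma\in C}a_\gamma\gamma
  \qquad\text{with } d,a_\gamma\in\mathbb Z\text{ and } d\ne0 .
\]
The base case of our algorithm is the following result. Its proof is
independent of the treatment of resets, and we postpone it to
Section~\ref{sec:sweep}.

\begin{thm}\label{thm:free}
  Let $\G$ be a WTG without resets, of size $S$, with $n$ locations, $m$
  regions, and integer slopes in $[-L,L]$, where $L\ge1$. The functions
  $\Val_\G(q,\cdot)$ are piecewise affine and computable in time $S^{O(n)}$.
  Each finite value $\Val_\G(q,0)$ has height at most
  $(2L)^{\alpha m n^{2n+1}}$ over the constants of $\G$, where
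  $\alpha\in\mathbb N$ is an absolute constant.
\end{thm}

\subsection{Contribution}

\begin{thm}\label{thm:main}
  Let $\G$ be a WTG of size $S$ with $n$ locations. The functions
  $\Val_\G(q,\cdot)$ are piecewise affine and computable in time $S^{O(n^2)}$.
\end{thm}

\begin{rem}
  The bound in~\cite{MPR25} is exponential in $n$ and in the largest absolute
  weight $W$. Since the input has to be read, such a bound presupposes that
  $\log S$ is polynomial in $n$ and $W$. Our bound $2^{O(n^2\log S)}$ is then
  exponential in $n$ and $W$ as well, so Theorem~\ref{thm:main} implies their
  theorem. It also gives single exponential time for binary weights, and
  polynomial time for a fixed number of locations.
\end{rem}

Multiplying all rates, transition weights and final weights by a positive
integer multiplies the value by that integer. At the cost of a polynomial
increase in size, we therefore assume from now on that all slopes are integers
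in $[-L,L]$, for an integer $L$ with $1\le L\le 2^S$.

\section{How to remove a reset}\label{sec:cut}

A \emph{reset location} is the destination of some transition with a reset.

\begin{defi}
  Let $\ell$ be a reset location of $\G$, and let $z\in\Rbar$. The \emph{cut}
  $\G_z$ of $\G$ at $\ell$ has one new target, of constant final weight $z$.
  Each transition that enters $\ell$ with a reset loses its reset and is
  redirected to this target.
\end{defi}

The cut has one reset location fewer than $\G$. (Its value makes sense even if
$z$ is irrational.) We let $V_z$ be the restriction of $\Val_{\G_z}$ to
$Q\times[0,M]$, and set
\[
  \varphi(z)=V_z(\ell,0),\qquad z^*=\Val_\G(\ell,0).
\]

\begin{lem}\label{lem:cut}
  \leavevmode
  \begin{enumerate}
  \item\label{cut:same} $V_{z^*}=\Val_\G$. In particular, $\varphi(z^*)=z^*$.
  \item\label{cut:inf} $z^*=+\infty$ if and only if $\varphi(+\infty)=+\infty$.
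  \item\label{cut:test} If $z^*<+\infty$ and $z\in\mathbb R$, then $z\le z^*$
    if and only if $z\le\varphi(z)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $\F_z$ be the operator $\F$ of $\G$, with $z$ in place of $X(\ell,0)$ in
  the terms that come from redirected transitions. Then $\F_z(X)\le\F(X)$ if
  $z\le X(\ell,0)$, with equality if $z=X(\ell,0)$. By Lemma~\ref{lem:gfp},
  $V_z$ is a fixpoint of $\F_z$ and is its greatest post-fixpoint. If
  $z\le\varphi(z)$, we thus have $V_z=\F_z(V_z)\le\F(V_z)$. Hence, for all
  $z\in\Rbar$,
  \begin{equation}\label{eq:sound}
    z\le\varphi(z)\quad\Longrightarrow\quad
    V_z\le\Val_\G\ \text{ and so }\ z\le\varphi(z)\le z^*.
  \end{equation}

  We have $\Val_\G=\F(\Val_\G)=\F_{z^*}(\Val_\G)$, so $\Val_\G\le V_{z^*}$. In
  particular $z^*\le\varphi(z^*)$, and \eqref{eq:sound} gives
  $V_{z^*}\le\Val_\G$. This proves the first item. The second follows from the
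  first and from~\eqref{eq:sound}. In the third, one direction
  is~\eqref{eq:sound}. For the other, let $z\le z^*$, so that both are finite.
  Lowering the new final weight from $z^*$ to $z$ lowers each payoff by at most
  $z^*-z$. Hence $\varphi(z)\ge\varphi(z^*)-(z^*-z)=z$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=latex,every node/.style={font=\footnotesize}]
    \node[draw,circle,minimum size=7mm,label=left:$q_0$] (a) at (0,0) {$0$};
    \node[draw,minimum size=7mm,label=right:$q_1$] (b) at (5,0) {$-2$};
    \node[draw,minimum size=7mm,label=right:$q_2$] (c) at (5,-1.6) {$1$};
    \node[draw,double,circle,minimum size=5mm] (d) at (0,-1.6) {};
    \draw[->] (a) to[bend right=8] node[below] {$[0,1]$} (b);
    \draw[->] (b) to[bend right=8] node[above] {$\{1\}$, reset, weight $1$} (a);
    \draw[->] (b) to node[right] {$[0,1]$} (c);
    \draw[->] (c) to node[below] {$\{1\}$} (d);
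    \draw[->] (a) to node[left] {$\{1\}$, weight $1$} (d);
  \end{tikzpicture}
  \caption{The game of \cite[Figure~1]{MPR25}, without its urgent location.
    \Min{} owns $q_0$, and \Max{} owns $q_1$ and $q_2$. Locations show their
    rates and transitions their guards. Omitted weights, including the final
    weight, are $0$.}
  \label{fig:game}
\end{figure}

\begin{exa}\label{ex:cut}
  Cut the game of Figure~\ref{fig:game} at $q_0$. If \Min{} moves to $q_1$ at
  time $t$, then \Max{} gets $1-t$ through $q_2$, or $2t-1+z$ through the former
  reset. For $-1\le z\le2$, this gives
  \[
    \varphi(z)=\min\Bigl(1,\ \min_{0\le t\le1}\max(1-t,\,2t-1+z)\Bigr)
    =\frac{1+z}3 .
  \]
  As $\varphi(+\infty)=1$, Lemma~\ref{lem:cut} yields $z^*=1/2$. Allowing at
  most $0,1,2,\dots$ resets amounts to iterating $\varphi$ from $+\infty$. This
  gives $1,2/3,5/9,\dots$, and never the value itself.
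\end{exa}

\begin{rem}\label{rem:unfolding}
  As we read it, the unfolding of \cite[Section~4]{MPR25} does not preserve the
  value of this game. There, the second use of a reset pays $-\infty$ if it
  closes a cyclic path whose value is negative when the players choose only the
  delays. The cycle $q_0q_1q_0$ through the closure of the region $(0,1)$ has
  value $\min_{0\le t\le 1}(2t-1)=-1$. Using it with $t=2/3$ and then with
  $t=1$, \Min{} secures $1/3<1/2$ in the unfolding. The cause is the claim in
  \cite[Section~3]{MPR25} that \Max{} can play optimally and avoid all such
  paths: here \Max{} must take the reset whenever $t>1/2$.
\end{rem}

Lemma~\ref{lem:cut} lets us approximate $z^*$. To find it exactly, we bound its
height. Fix the input game of Theorem~\ref{thm:main}, and call a game
\emph{derived} if it is obtained from the input by zero or more cuts, with final
weights in $\mathbb Q\cup\{\pm\infty\}$. A derived game has at most $2n$
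locations, the same $m$ regions as the input, and slopes in $[-L,L]$. Let $H$
be the height bound of Theorem~\ref{thm:free} for these parameters. It does not
depend on the final weights used in the cuts, and $\log H\le S^{O(n)}$.

\begin{lem}\label{lem:height}
  In a derived game $\G$ with $k$ reset locations, each finite value
  $\Val_\G(q,0)$ has height at most $H^{2^k}$ over the set $C$ of constants of
  $\G$.
\end{lem}
\begin{proof}
  We use induction on $k$, the case $k=0$ being Theorem~\ref{thm:free}. For
  $k\ge1$, cut $\G$ at a reset location, and let $K=H^{2^{k-1}}$. If $z^*$ is
  infinite, then $\G_{z^*}$ has the same constants and the same values as $\G$,
  and we are done.

  Suppose that $z^*$ is finite. For each rational $z>z^*$, the monotonicity of
  $\varphi$ and Lemma~\ref{lem:cut} give $z^*\le\varphi(z)<z$. By induction,
  there is an integer relation
  \[
    d\,\varphi(z)=az+\sum_{\gamma\in C}a_\gamma\gamma
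    \qquad\text{with } d\neq0\text{ and }
    |d|+|a|+\sum_\gamma|a_\gamma|\le K .
  \]
  There are finitely many such tuples of coefficients, so one of them serves
  for a whole sequence of rationals $z$ decreasing to $z^*$. In the limit,
  \begin{equation}\label{eq:relation}
    (d-a)\,z^*=\sum_{\gamma\in C}a_\gamma\gamma .
  \end{equation}
  If $a=d$, this sum vanishes, and $\varphi(z)=z$ along the sequence, a
  contradiction. So $z^*$ is rational, of height at most $K$ over $C$, and
  $\G_{z^*}$ is a derived game. By induction and
  Lemma~\ref{lem:cut}\eqref{cut:same}, each finite value $\Val_\G(q,0)$ has
  height at most $K$ over $C\cup\{z^*\}$. Multiply the corresponding relation
  by $d-a$ and substitute~\eqref{eq:relation}. This bounds its height over $C$
  by $K^2$.
\end{proof}

\section{Main decidability result}\label{sec:main}

We now prove Theorem~\ref{thm:main}. We use a standard consequence of continued
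fractions \cite[Section~6.3]{Sch86}: given a rational $y$ and an integer
$B\geq1$, at most one rational of denominator at most $B$ lies at distance less
than $1/(2B^2)$ from $y$, and if there is one, it can be found in polynomial
time.

The following recursive procedure computes the value function of a derived game
$\G$ of size $S'$. If $\G$ has no reset, apply Theorem~\ref{thm:free}.
Otherwise, pick a reset location $\ell$, and let $B=2^{S'}H^{2^n}$. The
absolute values of the constants of $\G$, and the product of their
denominators, are less than $2^{S'}$. So by Lemma~\ref{lem:height}, either
$z^*$ is infinite, or it lies in $(-B,B)$ and has denominator at most $B$. Each
evaluation of $\varphi(z)$ below is a recursive call on $\G_z$.
\begin{enumerate}
\item If $\varphi(+\infty)=+\infty$, then $z^*=+\infty$.
\item Otherwise, if $\varphi(-B)<-B$, then $z^*=-\infty$.
\item Otherwise, bisect $[-B,B]$ with the test ``$z\le\varphi(z)$'', until
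  $z^*$ is confined to an interval of length less than $1/(2B^2)$. Then recover
  $z^*$ by continued fractions.
\item In all three cases, solve $\G_{z^*}$ recursively and return $V_{z^*}$.
\end{enumerate}
The procedure is correct by Lemma~\ref{lem:cut}.

A call on a game of size $S'$ makes $O(\log B)$ recursive calls, on games of
size $O(\log B)$, where $\log B=S'+2^n\log H$. The recursion has depth at most
$n$, so all games encountered have size at most
$2^{O(n)}(S+2^n\log H)\le S^{O(n)}$. The recursion tree thus has degree
$S^{O(n)}$, and $S^{O(n^2)}$ nodes. By Theorem~\ref{thm:free}, the work at each
node is at most $(S^{O(n)})^{O(n)}$. The total time is $S^{O(n^2)}$. \qed

\section{Reset-free games are solved by a backward sweep}\label{sec:sweep}

It remains to prove Theorem~\ref{thm:free}. We fix a game $\G$ as in its
statement, and write $v_q(\nu)=\Val_\G(q,\nu)$. We treat targets as non-urgent
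locations of \Min{} with no transitions. We compute $v$ from time $M$ down to
time $0$. One finite game gives its value at the current point, and a second
one gives its slopes to the left of that point.

\subsection{Untimed games}

An \emph{untimed game} is played on a finite graph with weighted edges
$(q,w,q')$. Some vertices $q$ also have an \emph{exit}, by which their owner may
end the play with a final weight $e_q\in\Rbar$. The \emph{options} of a vertex
are its outgoing edges and its exit, and each vertex has at least one. An exit
is just an edge to a target, so by Lemma~\ref{lem:gfp} the value vector $p$ is
the greatest solution of
\begin{equation}\label{eq:untimed}
  p_q\le\opt_q\{\,e_q,\ w+p_{q'}\,\}\qquad\text{for all }q,
\end{equation}
with one term for each option of $q$, and $p$ achieves equality. An option of
$q$ is \emph{tight} if $p_q$ is finite and equal to the term of that option.

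\begin{lem}\label{lem:untimed}
  If both players are restricted to tight options, \Min{} can force an exit
  from every vertex of finite value. In particular, each finite $p_q$ is the
  weight of a simple path from $q$, followed by an exit.
\end{lem}
\begin{proof}
  Let $Z$ be the set of vertices of finite value from which \Min{} cannot. In
  $Z$, all tight options of a vertex of \Min{} are edges into $Z$, and each
  vertex of \Max{} has a tight edge into $Z$. Adding a small $\varepsilon>0$ to
  $p$ on $Z$ therefore preserves~\eqref{eq:untimed}. As $p$ is the greatest
  solution, $Z$ is empty.
\end{proof}

Hence $p$ can be found by exhaustive search. Assign to each vertex $+\infty$,
$-\infty$, or one of its options, in such a way that following the assigned
options always leads to an exit. Each assignment determines a vector, and $p$
is the greatest of these vectors that satisfies~\eqref{eq:untimed}. With at
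most $n$ vertices and $S$ edges, there are at most $(S+3)^n$ assignments.

\subsection{The value at the right end of an interval}

Let $J$ be a non-empty interval contained in a region, and let $t=\sup J$. We
define an untimed game $\mathcal U_J$ on $Q$. Its edges are the transitions
whose guard contains $J$. Each non-urgent location $q$ has an exit $e_q$, as
follows.
\begin{itemize}
\item If $q$ is a target, write its final weight on $J$ as $e_q+r_q(t-\nu)$.
  Here $r_q$ denotes the opposite of the slope of the piece, and is $0$ if the
  piece is infinite.
\item Otherwise, $e_q=v_q(t)$ if $t\notin J$, and $e_q$ is the right limit
  $v_q(t^+)$ if $t\in J$. By convention, $v_q(M^+)$ is $+\infty$ for \Min{} and
  $-\infty$ for \Max.
\end{itemize}
In the second case, $e_q+r_q(t-\nu)$ is the optimum of the terms of
$\F(v)(q,\nu)$ that fire after $J$, for every $\nu\in J$. Indeed, the optimum
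of those that fire at time $\theta\ge\nu$ or later is
$v_q(\theta)+r_q(\theta-\nu)$, which is therefore monotone in $\theta$. We take
$\theta=t$ if $t\notin J$, and let $\theta$ decrease to $t$ if $t\in J$.

The restriction of $v$ to $J$ is thus a fixpoint of the operator
\[
  \F_J(X)_q(\nu)=\opt_q\{\,e_q+r_q(t-\nu),\ \ w+r_q(\nu'-\nu)+X_{q'}(\nu')\,\},
\]
where $(q,w,q')$ ranges over the edges leaving $q$, and $\nu'\ge\nu$ ranges
over $J$. For urgent $q$, the first term is omitted and $\nu'=\nu$. Moreover,
every post-fixpoint of $\F_J$ is at most $v$. Indeed, as there are no resets,
extending it by $-\infty$ before $J$ and by $v$ after $J$ gives a post-fixpoint
of $\F$.

\begin{lem}\label{lem:limit}
  Let $p$ be the value of $\mathcal U_J$. For all $q\in Q$ and $\nu\in J$,
  \[
    p_q-L(t-\nu)\ \le\ v_q(\nu)\ \le\ p_q+L(t-\nu).
  \]
\end{lem}
\begin{proof}
  We compare $\F_J$ with \eqref{eq:untimed} term by term, using
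  $|r_q|(\nu'-\nu)+L(t-\nu')\le L(t-\nu)$ for $\nu\le\nu'\le t$. First,
  $X_q(\nu)=p_q-L(t-\nu)$ is a post-fixpoint of $\F_J$, so $X\le v$. Second, let
  $Y_q=\sup_{\nu\in J}\bigl(v_q(\nu)-L(t-\nu)\bigr)$. Then
  $v_q(\nu)=\F_J(v)_q(\nu)\le\opt_q\{e_q,\,w+Y_{q'}\}+L(t-\nu)$. So $Y$
  satisfies~\eqref{eq:untimed}, and $Y\le p$.
\end{proof}

Thus $p=v(t)$ if $t\in J$, and $p$ is the left limit $v(t^-)$ otherwise. Taking
for $J$ an open region, we see that each $v_q$ is either finite or constantly
$+\infty$ or $-\infty$ on that region. Taking its closed subintervals, we see
that $v_q$ is continuous there.

\subsection{The slopes to the left of a point}

Fix an open region $(a,b)$, and let $P$ be the set of locations whose value is
finite on it. Let $t\in(a,b]$, and let $p=v(t^-)$, the value of
$\mathcal U_{(a,t)}$. Tightness refers to this game.

The \emph{slope game at $t$} is an untimed game on $P$. Its edges are the tight
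edges, now with weight $\eta=1/(n+1)$, and each non-urgent $q\in P$ has an exit
$r_q$. Let $\kappa$ be its value. All payoffs are at least $-L$, and \Min{} can
force an exit by Lemma~\ref{lem:untimed}, so $\kappa$ is finite. By the same
lemma, applied to the slope game,
\begin{equation}\label{eq:levels}
  \kappa_q\in\Lambda=\{\,r_{q'}+j\eta\mid q'\in P,\ 0\le j<n\,\}.
\end{equation}
Let $s_q=\lfloor\kappa_q\rfloor=\lfloor\eta+\kappa_q\rfloor$. Taking integer
parts in $\kappa_q=\opt_q\{r_q,\,\eta+\kappa_{q'}\}$ gives
\begin{equation}\label{eq:slopes}
  s_q=\opt_q\{\,r_q,\ s_{q'}\,\},
\end{equation}
with one term for each option of $q$ in the slope game.

Our candidate for $v_q$ is $h_q(\nu)=p_q+s_q(t-\nu)$ for $q\in P$, and the
infinite constant $h_q=p_q$ for $q\notin P$. The \emph{gap} of an edge
$\delta=(q,w,q')$ of $\mathcal U_{(a,t)}$ with $q,q'\in P$ is the affine
function
\[
  g_\delta(\nu)=w+h_{q'}(\nu)-h_q(\nu)=g_\delta(t)+(s_{q'}-s_q)(t-\nu).
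\]
The edge is tight exactly when $g_\delta(t)=0$. Let $c$ be the largest point of
$(a,t)$ at which the gap of a non-tight edge vanishes, or $c=a$ if there is
none.

\begin{lem}\label{lem:piece}
  We have $v=h$ on $J=(c,t)$.
\end{lem}
\begin{proof}
  Note that $\mathcal U_J=\mathcal U_{(a,t)}$. An edge from $P$ to its
  complement is infinitely bad for the player who takes it, and can be ignored.
  So for $q\in P$ and any real-valued $D$, the difference
  $\F_J(h+D)_q(\nu)-h_q(\nu)$ equals
  \begin{equation}\label{eq:reduced}
    \opt_q\{\,(r_q-s_q)(t-\nu)+e_q-p_q,\ \
    (r_q-s_q)(\nu'-\nu)+g_\delta(\nu')+D_{q'}(\nu')\,\}.
  \end{equation}
  Consider the gaps on $(c,t]$ of the edges leaving $q$ and, if $q$ is not
  urgent, the quantities $r_q-s_q$ and $e_q-p_q$. They are all non-negative if
  $q$ belongs to \Min, and all non-positive if $q$ belongs to \Max. This follows
  from the equality in~\eqref{eq:untimed}, from~\eqref{eq:slopes}, and from the
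  choice of $c$. Moreover, some option attains $\kappa_q$ in the slope game,
  and there are two cases.
  \begin{itemize}
  \item[(A)] It is the exit, so $r_q=s_q$. As $q$ has a tight option in
    $\mathcal U_J$, either $e_q=p_q$, or some edge $\delta$ leaving $q$ has
    $g_\delta(\nu')\to0$ as $\nu'\to t$.
  \item[(B)] It is an edge $\delta$ to some $q'$. Then $\kappa_{q'}<\kappa_q$
    and $s_{q'}=s_q$, so $g_\delta$ is identically zero.
  \end{itemize}

  For $D=0$, the optimum~\eqref{eq:reduced} is therefore $0$ (take $\nu'=\nu$
  in case (B)). So $\F_J(h)=h$ on $P$. This also holds outside $P$, since the
  infinite terms of $\F_J(h)$ are those of~\eqref{eq:untimed}. Hence $h\le v$.

  For the converse, take $D=v-h$ on $P$, so that \eqref{eq:reduced} equals
  $D_q(\nu)$. By Lemma~\ref{lem:limit}, $D$ is bounded and tends to $0$ at $t$.
  Fix $c'\in J$, let $\mu_q$ be the supremum of $D_q$ on $[c',t)$, and suppose
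  that $\mu=\max_{q\in P}\mu_q$ is positive. Among the locations with
  $\mu_q=\mu$, choose one with least $\kappa_q$.

  If $q$ belongs to \Min, then $\mu_q\le0$ in case (A), and
  $\mu_q\le\mu_{q'}<\mu$ in case (B). If $q$ belongs to \Max, we bound each of
  its finitely many options in~\eqref{eq:reduced}. The exit contributes at most
  $0$. A tight edge has $\eta+\kappa_{q'}\le\kappa_q$, so it contributes at most
  $\mu_{q'}<\mu$. A non-tight edge contributes at most
  $\mu+\max_{[c',t]}g_\delta<\mu$. In every case $\mu_q<\mu$, a contradiction.
  Hence $v\le h$ on $[c',t)$ for all $c'\in J$.
\end{proof}

\subsection{The sweep takes exponentially many steps}

The \emph{sweep} of $(a,b)$ starts at $t=b$. Each step computes $\kappa$, $h$
and $c$, and the next step starts at $t=c$, until $c=a$.

\begin{lem}\label{lem:count}
  The sweep of $(a,b)$ takes at most $n^{2n}$ steps.
\end{lem}
\begin{proof}
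  Consider a step with $c>a$, and let $\kappa$ and $\kappa'$ be the values of
  the slope games at $t$ and at $c$. By continuity $v(c^-)=h(c)$, so the edges
  of the game at $c$ are those with $g_\delta(c)=0$. The two games have the
  same exits. In view of (B), \emph{every option that attains $\kappa_q$ at $t$
  is still available at $c$}.

  Some edge $(q,w,q')$ is tight at $c$ but not at $t$. If $q$ belongs to \Min,
  its gap is positive at $t$, so $s_{q'}<s_q$ and $\eta+\kappa_{q'}<\kappa_q$.
  If $q$ belongs to \Max, we similarly get $\eta+\kappa_{q'}>\kappa_q$. Either
  way $\kappa$ violates the equations of the game at $c$, so
  $\kappa'\ne\kappa$.

  Let $\lambda\in\Lambda$ be least such that the \emph{levels}
  $\{q\mid\kappa_q=\lambda\}$ and $\{q\mid\kappa'_q=\lambda\}$ differ. Then
  $\kappa$ and $\kappa'$ agree wherever one of them is below $\lambda$. As
  $\eta>0$, an option common to both games has the same term in both, as soon as
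  one of its two terms is at most $\lambda$. Apply this to an option attaining
  $\kappa_q$.
  \begin{itemize}
  \item If $q$ belongs to \Min{} and $\kappa_q=\lambda$, its term at $c$ is also
    $\lambda$. So $\kappa'_q\le\lambda$, and thus $\kappa'_q=\lambda$.
  \item If $q$ belongs to \Max{} and $\kappa'_q=\lambda$, its term at $c$ is at
    most $\lambda$. So $\kappa_q\le\lambda$, and thus $\kappa_q=\lambda$.
  \end{itemize}
  From $\kappa$ to $\kappa'$, level $\lambda$ can therefore change only by
  gaining locations of \Min{} and losing locations of \Max. For each level in
  increasing order, list its number of locations of \Min{} minus its number of
  locations of \Max. This list increases strictly, in lexicographic order, at
  each step. So no vector $\kappa$ occurs twice, and by~\eqref{eq:levels} there
  are at most $(n^2)^n$ such vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
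  We treat the regions from right to left. For a region $\{t\}$, the exits of
  $\mathcal U_{\{t\}}$ are known, and its value is $v(t)$. For a region $(a,b)$,
  solving $\mathcal U_{(a,b)}$ gives $v(b^-)$. By Lemmas~\ref{lem:piece}
  and~\ref{lem:count}, the sweep then gives $v$ on $(a,b)$, in at most $n^{2n}$
  pieces, and in particular $v(a^+)$.

  We now bound the numbers involved. Call \emph{operation} an addition, a
  subtraction, or a multiplication or division by a non-zero integer of absolute
  value at most $2L$. By Lemma~\ref{lem:untimed}, the finite values of
  $\mathcal U_J$ for a region $J$ arise from earlier values and constants of
  $\G$ by $O(n)$ operations. So do the numbers $c$ and $h_q(c)$ of a step,
  since the $s_q$ are integers in $[-L,L]$, and either $c=a$ or
  $t-c=g_\delta(t)/(s_q-s_{q'})$ for some edge $\delta$. All these numbers thus
  arise from the constants by one sequence of $T=O(mn^{2n+1})$ operations.

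  By induction on $j$, after $j$ operations there is a non-zero integer $d$ with
  $|d|\le(2L)^j$ such that every number $y$ obtained so far satisfies an integer
  relation $dy=\sum_\gamma a_\gamma\gamma$ with
  $\sum_\gamma|a_\gamma|\le(2L)^j$. All heights are therefore at most
  $2(2L)^T$, as required. In particular, the numbers we handle have $S^{O(n)}$
  bits. We solve $S^{O(n)}$ untimed games, each by trying $S^{O(n)}$
  assignments, so the total time is $S^{O(n)}$.
\end{proof}

\section{Conclusion}

With one clock, the resets entering a location depend on a single number, and
the greatest fixpoint property lets us compare this number with any threshold.
This is enough to compute the value function of one-clock WTGs with arbitrary
weights in exponential time, without studying cycles or the shape of
almost-optimal strategies.

A gap remains with the $\mathsf{PSPACE}$ lower bound of~\cite{FIS20}. Our
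height bound allows values with exponentially many bits, even without resets.
Deciding whether such values really occur would be a natural first step towards
closing this gap.

\end{document}
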